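\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}
\title{\bf Vertex degrees in inhomogeneous random graphs: Poisson approximation without coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each vertex of a graph a random state in an arbitrary space, and join vertices with states $x,y$ with probability $\phi(x,y)$. Penrose proved Poisson and normal limit theorems for the number of vertices of a fixed degree, when the expected degrees are comparable and $\phi$ is bounded away from $1$. We give a short proof, whose only tool is the Efron--Stein inequality. It rests on an explicit Poisson approximation bound that holds for every $\phi$. The same proof allows the two assumptions on $\phi$ to be replaced by a single weaker one, under which $\phi$ may take the value $1$.
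\end{abstract}

\section{Introduction}

An \emph{inhomogeneous random graph} is built in two stages. The vertices first receive random states, and the edges are then drawn independently, with probabilities that depend on the states of their endpoints. Stochastic block models, graphon models and soft random geometric graphs are all of this form; see \cite{BJR,Soft,P}.

We work with the following version. Fix a probability space $(\BX,\mathcal{F},\mu)$. A \emph{connection function} is a symmetric measurable map $\phi:\BX\times\BX\to[0,1]$. Take independent random variables $X_1,X_2,\ldots$ with law $\mu$ and, independently of these, independent uniform variables $U_{i\ell}\in[0,1]$ for $i<\ell$. Write $i\sim\ell$ (and $\ell\sim i$) if $U_{i\ell}<\phi(X_i,X_\ell)$. The \emph{binomial model} $G(\cX_n,\phi)$ is the resulting graph on $[n]:=\{1,\ldots,n\}$. The \emph{Poisson model} is $G(\Po_s,\phi):=G(\cX_{N_s},\phi)$, where $N_s$ is Poisson with mean $s$ and independent of everything else. Since vertices are labelled, $\mu$ may have atoms.

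Let $D_k(G)$ count the vertices of degree $k$ in a graph $G$, and put $D_{\le k}:=D_0+\cdots+D_k$ and $D_{\le-1}:=0$. These counts matter because vertices of small degree are often the last obstacle to connectivity. The main theorem of Penrose \cite[Theorem 2.1]{P} describes their limiting behaviour, with no geometric assumption on $\BX$, when $\E D_{\le j}$ has a finite positive limit for some $j$.

The proof in \cite{P} starts from a version of Stein's method for marked Poisson processes. It then couples the graph to a copy in which an added vertex is conditioned to have a given degree, and bounds the discrepancy by four Mecke integrals. A further coupling transfers the Poisson limit to the binomial model.

Our argument does not condition on the degree of a vertex. We ask instead how likely the last vertex is to have degree $k$, given the states of the others, and use the Efron--Stein inequality to show that this conditional probability is almost constant. All the error terms are controlled by a single number, the probability that two vertices \emph{with the same state} both have small degree. That probability is bounded by one binomial tail. We keep the number of vertices fixed, so the Poisson model follows by averaging and no point process theory is needed.

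Section \ref{secresults} states the theorem and discusses earlier work. Section \ref{secgeneral} proves the general bound, and Section \ref{secproof} deduces the theorem from it.

\section{Results on vertex degrees}
\label{secresults}

For a connection function $\phi$, put
\[
d_\phi(x):=\int\phi(x,y)\,\mu(dy),\qquad \kappa(\phi):=\sup_{x\in\BX}d_\phi(x).
\]
For $0<\delta\le1$, let $\Psi_\delta$ consist of those $\phi$ for which
\begin{equation}
\label{cond}
\int\phi(x,y)(1-\phi(x,y))\,\mu(dy)\ \ge\ \delta\,\kappa(\phi)\qquad\text{for all }x\in\BX.
\end{equation}
The assumptions in \cite{P} are that $d_\phi\ge\eps\kappa(\phi)$ (called $\eps$-\emph{homogeneity}) and that $\phi\le1-\eps$. Together they give \eqref{cond} with $\delta=\eps^2$, so the next result contains the whole of \cite[Theorem 2.1]{P}.

We write $Z_\alpha$ for a Poisson variable with mean $\alpha$, $\mathcal{N}$ for a standard normal variable, and $\N_0$ for $\{0,1,2,\ldots\}$. The relation $u=\Theta(v)$ means that $u=O(v)$ and $v=O(u)$ as $s\to\infty$.

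\begin{theo}
\label{main}
Fix $j,k\in\N_0$ and $\delta\in(0,1]$. Suppose that $\phi_s\in\Psi_\delta$ for all $s>0$, and that
\[
\E D_{\le j}(G(\Po_s,\phi_s))\to\alpha\in(0,\infty)\qquad\text{as }s\to\infty.
\]
Let $\cG_s$ stand either for $G(\Po_s,\phi_s)$ throughout, or for $G(\cX_{\lfloor s\rfloor},\phi_{\lfloor s\rfloor})$ throughout. Then, as $s\to\infty$,
\begin{gather}
D_j(\cG_s)\tod Z_\alpha, \label{polim}\\
D_{\le j-1}(\cG_s)\toP0, \label{zerolim}\\
\E D_k(\cG_s)=\Theta\bigl((\log s)^{k-j}\bigr), \label{order}
\end{gather}
and, provided $k>j$,
\begin{equation}
\label{clt}
\frac{D_k(\cG_s)-\E D_k(\cG_s)}{\sqrt{\E D_k(\cG_s)}}\tod\mathcal{N}.
\end{equation}
\end{theo}

In \cite{P}, assertions \eqref{order} and \eqref{clt} are stated only for the Poisson model. Moreover, \eqref{cond} is strictly weaker than the assumptions made there. For example, let $\mu$ be uniform on a circle of length $1$ with arc distance $\rho$, and let $\phi=\min\{1,(r/\rho)^\gamma\}$, where $\gamma>0$ and $0<r\le1/6$. Kernels of this kind are capped at $1-\eps$ in \cite[Section 2]{P}. If $T$ denotes the integral of $\phi(x,\cdot)$ over $\{\rho>2r\}$, then $T\ge2r\,3^{-\gamma}$ and $\kappa(\phi)\le4r+T$, while the left side of \eqref{cond} is at least $(1-2^{-\gamma})T$. Hence \eqref{cond} holds, without any cap, for a $\delta$ that depends only on $\gamma$.

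The closest earlier work is \cite{P} itself. Lemma \ref{lemmeans} below follows its first-moment computation, which we prove again. The idea that keeping $\phi$ away from $1$ prevents vertices of small degree from clustering also comes from there. The coupling of \cite{P} was adapted to a scale-free model by Iyer and Jhawar \cite{IJ}, and general coupling theorems were developed in \cite{BSY,PS}. Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e \cite{GKP} use factorial moments to obtain Poisson limits for degree counts in a different regime, that of a fixed graphon. We know of no earlier proof of Penrose's theorem that avoids the coupling.

The general principles behind our argument are classical. Testing for the Poisson law through the identity $\E[Wh(W-1)]=\E W\,\E h(W)$ goes back to Chen \cite{Chen}. Measuring the error by the fluctuation of a conditional probability is the role of the term $b_3$ in \cite{AGG}, and of the conditional intensity in \cite{SS,DV}. Passing from such an identity to a differential equation for a transform is in the manner of Tikhomirov \cite{Tik}. The Efron--Stein inequality is applied to component counts of random geometric graphs in \cite{PY}, where Poisson approximation is still done by coupling. Our contribution is to apply it to the conditional probability instead, and to reduce all the errors to the quantity $\tau$ in \eqref{taudef}.

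We do not treat the results of \cite{P} on components, edges and $U$-statistics. The coupling used there also gives information when $\E D_k$ is nearly of order $s$, a range that lies outside Theorem \ref{main}.

\section{A general bound for Poisson approximation}
\label{secgeneral}

In this section $\phi$ is an arbitrary connection function, and $n\ge3$ and $k\in\N_0$ are fixed. Put $\kappa:=\kappa(\phi)$ and $\lambda:=n\kappa$. For $x\in\BX$, let
\[
p(x):=\sum_{S\subset[n-2]:\,|S|\le k}\ \prod_{i\in S}\phi(x,X_i)\prod_{i\in[n-2]\setminus S}(1-\phi(x,X_i)).
\]
This is the conditional probability, given $X_1,\ldots,X_{n-2}$, that a further vertex with state $x$ has at most $k$ neighbours in $[n-2]$. Define
\begin{equation}
\label{taudef}
\tau:=n\int\E[p(x)^2]\,\mu(dx).
\end{equation}

\begin{theo}
\label{general}
Let $W:=D_k(G(\cX_n,\phi))$ and $\beta:=\E W$. For every complex $z$ with $|z|\le1$,
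\[
\bigl|\E z^W-e^{\beta(z-1)}\bigr|\le10(1+\lambda)\sqrt{\tau}.
\]
\end{theo}

We use the Efron--Stein inequality \cite{ES} in the following form \cite[Theorem 3.1]{BLM}. Let $Y$ be a bounded measurable function of independent variables $X_1,\ldots,X_m$. For each $i$, let $Y_i$ be any bounded measurable function of these variables with $X_i$ omitted. Then
\begin{equation}
\label{ES}
\Var Y\le\sum_{i=1}^m\E[(Y-Y_i)^2].
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
The left side is at most $2$, so we may assume that $\tau\le1$. Let $I$ be the indicator that vertex $n$ has degree $k$ in $G(\cX_n,\phi)$, and put
\[
W':=D_k(G(\cX_{n-1},\phi)),\qquad Y:=\E[I\mid X_1,\ldots,X_{n-1}].
\]
By symmetry, $\beta=n\E I=n\E Y$. For $i\in\{n-1,n\}$, let $L_i$ be the event that $i$ has at most $k$ neighbours in $[n-2]$. Given all the states, the events $\{n\sim n-1\}$, $L_{n-1}$ and $L_n$ are independent, with probabilities $\phi(X_{n-1},X_n)$, $p(X_{n-1})$ and $p(X_n)$.

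\medskip
\emph{Step 1: the last vertex rarely affects the count of the others.}
Let $B$ be the event that $n$ is adjacent to a vertex whose degree in $G(\cX_{n-1},\phi)$ is at most $k$. Outside $B$ we have $W=W'+I$. Since $I=1$ implies $L_n$, the union bound gives
\begin{align}
n\Pr[B,\,I=1]&\le n^2\,\Pr[n\sim n-1,\,L_{n-1},\,L_n]\nonumber\\
&=n^2\,\E\iint\phi(x,y)p(x)p(y)\,\mu(dx)\mu(dy)\ \le\ \lambda\tau, \label{e1}
\end{align}
where we used $2p(x)p(y)\le p(x)^2+p(y)^2$ and the symmetry of $\phi$.

Next put $u:=\Pr[L_n]=\E\int p\,d\mu$. Then $\Pr[I=1]\le u$ and $\Pr[B]\le n\Pr[n\sim n-1,\,L_{n-1}]\le\lambda u$. Also $nu^2\le\tau$ by Jensen's inequality. Therefore
\begin{equation}
\label{e2}
\beta\,\Pr[W\ne W']\le nu\,(u+\lambda u)\le(1+\lambda)\tau.
\end{equation}

\medskip
\emph{Step 2: $Y$ is almost constant.}
For $i\in[n-1]$, let $Y_i$ be the conditional probability, given $X_1,\ldots,X_{n-1}$, that $n$ has exactly $k$ neighbours in $[n-1]\setminus\{i\}$. It does not depend on $X_i$. The events defining $Y$ and $Y_{n-1}$ can differ only when $n\sim n-1$ and $L_n$ both occur. Hence, by the Cauchy--Schwarz inequality,
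\[
(Y-Y_{n-1})^2\le\Bigl(\int\phi(x,X_{n-1})p(x)\,\mu(dx)\Bigr)^2\le\kappa\int\phi(x,X_{n-1})p(x)^2\,\mu(dx).
\]
As $X_{n-1}$ is independent of $p(x)$, the right side has mean at most $\kappa^2\tau/n$. By symmetry the same bound holds for each $\E[(Y-Y_i)^2]$. So \eqref{ES} gives $\Var Y\le\kappa^2\tau$, whence
\begin{equation}
\label{e3}
n\,\E|Y-\E Y|\le\lambda\sqrt\tau.
\end{equation}

\medskip
\emph{Step 3: conclusion.}
Let $h:\mathbb{Z}\to\mathbb{C}$ satisfy $|h|\le1$. By symmetry, $\E[Wh(W-1)]=n\E[Ih(W-1)]$. Given $X_1,\ldots,X_{n-1}$, the variables $I$ and $W'$ are independent, so $\E[Ih(W')]=\E[Yh(W')]$. It follows that
\begin{align*}
\E[Wh(W-1)]-\beta\,\E h(W)={}&n\,\E\bigl[I\,(h(W-1)-h(W'))\bigr]\\
&+\beta\,\E\bigl[h(W')-h(W)\bigr]\\
&+n\,\E\bigl[(Y-\E Y)\,h(W')\bigr].
\end{align*}
By \eqref{e1}, \eqref{e2} and \eqref{e3}, the three terms have modulus at most $2\lambda\tau$, $2(1+\lambda)\tau$ and $\lambda\sqrt\tau$. Since $\tau\le1$,
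\begin{equation}
\label{approxid}
\bigl|\E[Wh(W-1)]-\beta\,\E h(W)\bigr|\le5(1+\lambda)\sqrt\tau.
\end{equation}
Taking $h(i)=z^i$ for $i\ge0$, we see that the polynomial $f(z):=\E z^W$ satisfies $|f'-\beta f|\le5(1+\lambda)\sqrt\tau$ on the closed unit disc. Now
\[
f(z)-e^{\beta(z-1)}=\int_1^z\bigl(f'(w)-\beta f(w)\bigr)e^{\beta(z-w)}\,dw,
\]
the integral being along the line segment from $1$ to $z$. This segment lies in the disc, has length at most $2$, and satisfies $\operatorname{Re}(z-w)\le0$ throughout. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{secproof}

Assume the hypotheses of Theorem \ref{main}, and write $d:=d_{\phi_s}$ and $\kappa_s:=\kappa(\phi_s)$. By \eqref{cond} we have $\delta\kappa_s\le d\le\kappa_s$. Given its state $x$, a vertex of $G(\cX_n,\phi_s)$ has a binomial degree with parameters $n-1$ and $d(x)$. So for $n>i$,
\begin{equation}
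\label{binmean}
b_i(n,s):=\E D_i(G(\cX_n,\phi_s))=n\binom{n-1}{i}\int d^{\,i}(1-d)^{n-1-i}\,d\mu,
\end{equation}
while this mean is zero for $n\le i$. Multiplying by $e^{-s}s^n/n!$ and summing over $n$ gives
\begin{equation}
\label{pomean}
\beta_i(s):=\E D_i(G(\Po_s,\phi_s))=\frac{s}{i!}\int(sd)^ie^{-sd}\,d\mu.
\end{equation}

\begin{lemm}
\label{lemmeans}
We have $\log s-O(1)\le s\kappa_s=O(\log s)$. Moreover $\beta_j(s)\to\alpha$, and $\beta_i(s)=\Theta((\log s)^{i-j})$ for each fixed $i\in\N_0$.
\end{lemm}

\begin{proof}
For $t\ge0$ we have $\sum_{i\le j}t^i/i!\le2^je^{t/2}$. Hence \eqref{pomean} gives
\[
se^{-s\kappa_s}\le\sum_{i\le j}\beta_i(s)\le2^jse^{-\delta s\kappa_s/2}.
\]
The sum tends to $\alpha\in(0,\infty)$, which proves both bounds on $s\kappa_s$. Thus $sd(x)=\Theta(\log s)$ uniformly in $x$, and \eqref{pomean} shows that $\beta_{i+1}(s)/\beta_i(s)=\Theta(\log s)$. In particular the sum above is asymptotic to its last term, and the remaining assertions follow.
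\end{proof}

Let $J_s$ be the set of integers $n$ with $|n-s|\le s^{2/3}$, and let $\tau(n,s)$ be the quantity \eqref{taudef} for $\phi=\phi_s$.

\begin{lemm}
\label{lemtau}
Uniformly over $n\in J_s$,
\[
b_k(n,s)=\beta_k(s)\bigl(1+O(s^{-1/3}\log s)\bigr),\qquad \tau(n,s)=O\bigl(s^{-\delta}(\log s)^{2k}\bigr).
\]
\end{lemm}

\begin{proof}
For fixed $r$ and $0\le a\le2\kappa_s$ we have $(n-r)\log(1-a)+sa=(s-n+r)a+O(na^2)$. Since $\kappa_s=O(s^{-1}\log s)$, it follows that, uniformly in $a$ and $n$,
\begin{equation}
\label{exp}
(1-a)^{n-r}=e^{-sa}\bigl(1+O(s^{-1/3}\log s)\bigr).
\end{equation}
Also $n\binom{n-1}{k}=(1+O(s^{-1/3}))\,s^{k+1}/k!$. Comparing \eqref{binmean} with \eqref{pomean} gives the first estimate.

For the second, take two further vertices, both with state $x$, and draw their edges to $[n-2]$ independently given the states. Then $\E[p(x)^2]$ is the probability that each of the two has at most $k$ neighbours in $[n-2]$. In that event, at most $2k$ vertices of $[n-2]$ are adjacent to one or both of them. The number of such vertices is binomial, with parameters $n-2$ and
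\[
a(x):=\int\bigl(2\phi_s(x,y)-\phi_s(x,y)^2\bigr)\,\mu(dy).
\]
By \eqref{cond}, $d(x)+\delta\kappa_s\le a(x)\le2\kappa_s$. So by \eqref{exp}, uniformly in $x$,
\[
\E[p(x)^2]\le\sum_{i\le2k}(na(x))^i(1-a(x))^{n-2-i}=O\bigl((\log s)^{2k}\,e^{-\delta s\kappa_s}\,e^{-sd(x)}\bigr).
\]
By Lemma \ref{lemmeans}, $e^{-\delta s\kappa_s}=O(s^{-\delta})$ and $n\int e^{-sd}\,d\mu=(n/s)\beta_0(s)=O(1)$. Integrating over $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the binomial case we may restrict $s$ to the integers. The two lemmas show that, uniformly over $n\in J_s$,
\[
(1+n\kappa_s)\sqrt{\tau(n,s)}\to0\qquad\text{and}\qquad b_k(n,s)-\beta_k(s)\to0.
\]
For $|z|\le1$ and $a,b\ge0$ we have $|e^{a(z-1)}-e^{b(z-1)}|\le2|a-b|$. Hence Theorem \ref{general} yields
\[
\sup_{n\in J_s}\ \sup_{|z|\le1}\ \bigl|\E z^{D_k(G(\cX_n,\phi_s))}-e^{\beta_k(s)(z-1)}\bigr|\to0.
\]
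For the binomial model, take $n=s$. For the Poisson model, average over $n=N_s$, noting that $\Pr[N_s\notin J_s]\le s^{-1/3}$ by Chebyshev's inequality. In both models the mean $m_k:=\E D_k(\cG_s)$ satisfies $m_k/\beta_k(s)\to1$ and $m_k-\beta_k(s)\to0$. So for every fixed $k$,
\begin{equation}
\label{final}
\sup_{|z|\le1}\bigl|\E z^{D_k(\cG_s)}-e^{m_k(z-1)}\bigr|\to0.
\end{equation}

Lemma \ref{lemmeans} now gives \eqref{order}, and \eqref{zerolim} follows from it by Markov's inequality. Since $m_j\to\alpha$, the case $k=j$ of \eqref{final} gives \eqref{polim}. Finally, if $k>j$ then $m_k\to\infty$. Putting $z=\exp(\mathrm{i}t/\sqrt{m_k})$ in \eqref{final}, for real $t$, we find that the characteristic function of the variable in \eqref{clt} is
\[
\exp\Bigl(m_k\bigl(e^{\mathrm{i}t/\sqrt{m_k}}-1-\mathrm{i}t/\sqrt{m_k}\bigr)\Bigr)+o(1).
\]
This tends to $e^{-t^2/2}$, which proves \eqref{clt}.
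\end{proof}

\noindent\textbf{Remark.} The argument also gives a rate in total variation, if one quotes the solution of the Stein--Chen equation. For $\beta>0$ and $A\subset\N_0$, there is a function $g$ with $|g|\le1$ and $\beta g(i+1)-ig(i)=\mathbf{1}_A(i)-\Pr[Z_\beta\in A]$ for all $i\in\N_0$ \cite[Lemma 1.1.1]{BHJ}. Taking $h(i)=g(i+1)$ in \eqref{approxid} gives $d_{TV}(W,Z_\beta)\le5(1+\lambda)\sqrt\tau$. Lemma \ref{lemtau}, the bound $d_{TV}(Z_a,Z_b)\le|a-b|$ and the same averaging then give $d_{TV}(D_k(\cG_s),Z_{m_k})=O(s^{-\delta/4})$ in both models.

\end{document}
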